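\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\Q}{{\mathcal{Q}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fC}{{\mathfrak{C}}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\qand}{\quad\text{and}\quad}
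\newcommand{\qforal}{\quad\text{for all}\quad}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[And\^o's Theorem for Trace Preserving Dilations]
{And\^o's Theorem\\for Trace Preserving Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factorizable Markov map on a finite von Neumann algebra dilates to a
trace preserving automorphism. We show that two commuting factorizable
maps need not dilate to commuting automorphisms. There is a
counterexample on the $2\times2$ matrices, and the analogue of And\^o's
theorem holds on a separable tracial algebra if and only if the algebra is
abelian. It also fails for self-adjoint maps and for continuous
semigroups. Furthermore, no algorithm decides whether two commuting mixed
unitary maps on a matrix algebra have a joint dilation; and there is a
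pair with Connes embeddable separate dilations which has a joint dilation,
but no Connes embeddable one.
\end{abstract}

\maketitle

\section{Introduction}

K\"ummerer \cite{Kum} developed a dilation theory in which a completely
positive map with an invariant state is realized as the conditional
expectation of a state preserving automorphism of a larger von Neumann
algebra. This is the noncommutative version of a stationary Markov chain.
Haagerup and Musat \cite{HM} showed that a dilation exists precisely when
the map is factorizable in the sense of Anantharaman-Delaroche \cite{AD},
and that there are maps on $M_3$ which are not factorizable. Arhancet
\cite{Arh} extended the dilation theorem to one parameter semigroups of
factorizable maps. Much is known for Schur and Fourier multipliers; see
Ricard \cite{Ric} and Le Merdy and Zadeh \cite{LZ}.

For contractions on Hilbert space, And\^o's theorem \cite{Ando} dilates any
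commuting pair to commuting unitaries, while Parrott \cite{Par} showed
that this fails for triples. In this paper we settle the corresponding
question for trace preserving dilations: \textit{do two commuting
factorizable maps always dilate to two commuting automorphisms?} Joint
dilations are known for special families, such as the multipliers treated
by Duquet \cite{Duq}. As far as we know, the question has not been decided
even for $M_2$, where every unital trace preserving completely positive map
is factorizable.

There is some reason to expect a positive answer. Bhat \cite{Bhat}, for
$\B(\mathcal H)$, and Solel \cite{Sol}, for all von Neumann algebras,
proved that two commuting unital normal completely positive maps dilate to
commuting endomorphisms. A detailed account is given by Shalit and Skeide
\cite{SS}. In those dilations the original algebra is a corner of the
larger one, and no faithful state is preserved. The essential step is to
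identify the two factorizations $ST$ and $TS$ of the product by a unitary
map between bimodules. In a trace preserving dilation, the four copies of
the algebra at the vertices of a unit square must fit together as
algebras, and we shall see that this is far more restrictive.

We first exhibit two maps on $M_2$, each an average of two inner
automorphisms, whose product in either order is the trace and which have no
joint dilation. The proof is a rigidity property of commuting
automorphisms. It follows that the analogue of And\^o's theorem holds
only on abelian algebras. The example is stable under perturbation, and
this yields a counterexample in continuous time. A second example shows
that it does not help to assume that the maps are self-adjoint.

We then show that there is no effective criterion for a joint dilation.
The problem of placing finitely many finite dimensional algebras in one
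tracial algebra, with prescribed overlaps, can always be encoded as the
dilation problem for a commuting pair. By a theorem of Slofstra
\cite{Slo}, the dilation problem is therefore undecidable. The negative
solution of the Connes embedding problem \cite{MIP} gives a pair whose
joint dilations are all non-embeddable. A link between the embedding
problem and the dilation of a single map was found in \cite{HM}. The point
here is that each of the two maps has a very simple dilation, and all of
the difficulty lies in making the dilations commute.

\section{Markov maps and dilations}

A \textit{tracial algebra} is a von Neumann algebra with a specified
faithful normal tracial state $\tau$. Inclusions and embeddings are unital
and trace preserving, and $E_\M$ denotes the trace preserving conditional
expectation onto $\M$. It is the orthogonal projection for the norm
$\|x\|_2=\tau(x^*x)^{1/2}$. A \textit{Markov map} is a normal, unital,
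trace preserving, completely positive map. A \textit{symmetry} is a
self-adjoint unitary. We call a tracial algebra \textit{embeddable} if it
embeds in an ultrapower $\R^\omega$ of the hyperfinite II$_1$ factor.

\begin{defn}
A \textit{dilation} of commuting Markov maps $S_1,\dots,S_d$ on $\M$
consists of a tracial algebra $\N\supset\M$ and a trace preserving action
$\theta$ of $\bZ^d$ on $\N$ such that
\[
 E_\M\theta_u|_\M = S_1^{u_1}\cdots S_d^{u_d} \qforal u\in\bZ_+^d .
\]
For a pair $S,T$ we speak of a \textit{joint dilation}, and write
$\alpha=\theta_{(1,0)}$ and $\beta=\theta_{(0,1)}$. A single map is
\textit{factorizable} if it has a dilation.
\end{defn}

The last term agrees with the usual one by \cite[Theorem~4.4]{HM}. Nothing
is gained by allowing a general von Neumann algebra $\N$ with a faithful
normal expectation $E$ onto $\M$ such that $\tau\circ E$ is invariant.
Indeed, the centralizer of this state is an invariant tracial algebra which
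contains $\M$.

The following consequence of the Pythagorean theorem will be used often.
If $\alpha$ is a trace preserving automorphism of $\N\supset\M$ and
$E_\M\alpha|_\M=S$, then
\begin{equation}\label{E:rigid}
 \|Sx\|_2=\|x\|_2 \quad\text{implies}\quad \alpha(x)=Sx .
\end{equation}

\begin{eg}\label{E:mixed}
A map is \textit{mixed unitary} if it is a convex combination
$\sum_{i\in I} t_i\Ad u_i$ of inner automorphisms. Such a map is
factorizable. Give $I^\bZ$ the product measure determined by the $t_i$, let
$\sigma$ be the shift, and define $\alpha$ on
$L^\infty(I^\bZ)\,\overline\otimes\,\M$ by
$\alpha(f)(\omega)=u_{\omega_0}f(\sigma\omega)u_{\omega_0}^*$.
\end{eg}

The dilation problem does not change when the algebra is enlarged.

\begin{lem}\label{L:enlarge}
Let $\M\subset\tilde\M$ be tracial algebras. Commuting Markov maps
$S_1,\dots,S_d$ on $\M$ have a dilation if and only if the maps
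$S_1E_\M,\dots,S_dE_\M$ on $\tilde\M$ have one.
\end{lem}

\begin{proof}
A dilation of the second family is also a dilation of the first.
Conversely, let $(\N,\theta)$ dilate the first family. For $u\in\bZ^d$, let
$\N_u=\N*_\M\tilde\M$ be the tracial amalgamated free product in which $\M$
is embedded in $\N$ by $\theta_u$. Write $x^u$ for the copy of
$x\in\tilde\M$ in $\N_u$, so that $E_\N(x^u)=\theta_u(E_\M x)$. Let
$\tilde\N$ be the free product of all of the $\N_u$ amalgamated over $\N$.
Then $\theta$ extends to a trace preserving action on $\tilde\N$ with
$\theta_v(x^u)=x^{u+v}$. For $x,y\in\tilde\M$ and $0\ne u\in\bZ_+^d$,
freeness over $\N$ gives
\[
 \tau(y^0x^u)=\tau\big(E_\M(y)\,\theta_u(E_\M x)\big)
 =\tau\big(y\,S_1^{u_1}\cdots S_d^{u_d}E_\M x\big).
\]
So the embedding $x\mapsto x^0$ provides the required dilation.
\end{proof}

\begin{lem}\label{L:limit}
Let $\M$ be finite dimensional, and let $\tau_k$ be faithful tracial states
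converging to $\tau$. Suppose that $\theta^k$ is a trace preserving action
of $\bZ^d$ on $\N_k\supset(\M,\tau_k)$. Then there is a trace preserving
action $\theta$ on the tracial ultraproduct $\N=\prod_\omega\N_k$ with
$E_\M\theta_u|_\M=\lim_\omega E_\M\theta^k_u|_\M$ for all $u$.
\end{lem}

\begin{proof}
Embed $(\M,\tau)$ as the constant sequences, and let $\theta$ act
coordinatewise. Then
$\tau(y\,\theta_u(x))=\lim_\omega\tau_k(y\,\theta_u^k(x))$ for $x,y\in\M$.
\end{proof}

\begin{eg}\label{E:partial}
A \textit{partial automorphism} of $\M$ is a Markov map $S=\phi E_\B$,
where $\B$ is a subalgebra and $\phi:\B\to\M$ is an embedding. By
\eqref{E:rigid}, any dilation of $S$ agrees with $\phi$ on $\B$.

A partial automorphism of $M_d$ is mixed unitary. This is because $\phi$
is implemented by a unitary, and $E_\B$ is the average of $\Ad u$ over the
unitary group of $\B'$.

More generally, a partial automorphism of a finite dimensional algebra
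$\M$ has an embeddable dilation. If $\tau$ is rational on projections, then
$\M$ embeds in some $M_d$, and $SE_\M$ is a partial automorphism of $M_d$.
So Example~\ref{E:mixed} gives a dilation of type I. In general, the traces
preserved by $\phi$ are the solutions of linear equations over $\bQ$. Hence
$\tau$ is a limit of rational ones, and Lemma~\ref{L:limit} applies.
\end{eg}

In the abelian case, one can fill in the lattice one square at a time. The
construction is of a familiar kind in probability; compare Pickard
\cite{Pic} and Diaconis and Fill \cite{DF}. We include it in order to
complete Theorem~\ref{T:abelian}.

\begin{lem}\label{L:abelian}
If $\M$ is abelian with separable predual, then any two commuting Markov
maps $S,T$ on $\M$ have a joint dilation.
\end{lem}

\begin{proof}
Write $\M=L^\infty(\Omega,\mu)$ with $\Omega$ standard, and represent $S$
and $T$ by transition kernels. To a lattice path with steps $(1,0)$ and
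$(0,1)$, associate the Markov chain with initial law $\mu$ which uses $S$
for horizontal steps and $T$ for vertical ones. Since $ST=TS$, the two
paths around a unit square give the same law to their endpoints $(x,z)$.
Let $\rho(x,z;\cdot)$ be the conditional law of the middle point on the
path which goes up and then right. Suppose that a longer path goes right
and then up around some square, and that we replace the middle variable by
a new sample from $\rho$. By the Markov property, the result is the chain
of the path which goes around this square the other way.

On a rectangle $[a,b]\times[c,d]$, define random variables $\xi_{i,j}$ as
follows. Along the bottom and right sides, use the chain of that path.
Sample each remaining $\xi_{i,j}$ from
$\rho(\xi_{i,j-1},\xi_{i+1,j};\cdot)$ using independent randomness. Every
path from $(a,c)$ to $(b,d)$ is reached from the initial one by moves of the
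above kind. So the variables along any path in the rectangle form the chain
of that path.

In particular this holds for the bottom and right sides of a subrectangle.
The variables on these sides do not depend on the randomness used at the
other points of the subrectangle. Thus the laws for different rectangles
are consistent, and they define a translation invariant measure on
$\Omega^{\bZ^2}$. Let $\N$ be its $L^\infty$ space with the translation
action, and embed $\M$ as the functions of $\xi_{0,0}$.
\end{proof}

\section{Pairs without a joint dilation}

Let $X,Y,Z\in M_2$ be the Pauli matrices. They are anticommuting symmetries
with $XY=iZ$, $YZ=iX$ and $ZX=iY$. Set
\[
 W=(Y+Z)/\sqrt2 \qand V=(Y-Z)/\sqrt2=iXW .
\]

\begin{eg}\label{E:qubit}
Define maps on $M_2$ by
\[
 S_0(x)=\tau(x)1+\tau(Zx)X \qand T_0(x)=\tau(x)1+\tau(Wx)Y .
\]
The map $S_0$ is $\frac12(\id+\Ad Z)$ followed by an inner automorphism
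taking $Z$ to $X$. So it is the average of two inner automorphisms, and so
is $T_0$. Since $\tau(ZY)=\tau(WX)=0$, we have
\[
 S_0T_0(x)=\tau(x)1=T_0S_0(x) .
\]
\end{eg}

A joint dilation of this pair must satisfy $\alpha(Z)=X$ and $\beta(W)=Y$.
Either relation alone leaves a great deal of freedom. Together they leave
none.

\begin{lem}\label{L:rigid}
Let $\fA$ be a C*-algebra containing $M_2$ unitally. Suppose that $\alpha$
and $\beta$ are commuting injective unital $*$-endomorphisms of $\fA$ with
$\alpha(Z)=X$ and $\beta(W)=Y$. Then $\alpha(X)=V$ and $\beta(X)=Z$. In
particular, both leave $M_2$ invariant.
\end{lem}

\begin{proof}
Write $\fA=M_2\otimes\fC$, where $\fC$ is the relative commutant of $M_2$,
and let $a\circ b=\frac12(ab+ba)$. For $c,c'\in\fC$ and distinct Pauli
matrices $P,P'$,
\[
 (Pc)\circ(Pc')=c\circ c' \qand (Pc)\circ(P'c')=\tfrac12PP'[c,c'] .
\]
The symmetry $\beta(X)$ anticommutes with $\beta(W)=Y$. Hence
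$\beta(X)=Xp+Zq$, where $p,q\in\fC$ are commuting self-adjoint elements
with $p^2+q^2=1$. Then $\beta(V)=i\beta(X)Y=Xq-Zp$. Since
$Z=(W-V)/\sqrt2$,
\[
 \beta(Z)=(Y-Xq+Zp)/\sqrt2 .
\]
Thus $Z\circ\beta(Z)=p/\sqrt2$, while $X\circ\beta(X)=p$. As $\alpha$
commutes with $\beta$, it carries the first of these to the second. So
$\alpha(p)=\sqrt2\,p$, which forces $p=0$. Therefore $q$ is a symmetry, and
\[
 \beta(X)=Zq,\qquad \beta(Y)=\frac{Y+Xq}{\sqrt2},\qquad
 \beta(Z)=\frac{Y-Xq}{\sqrt2}.
\]

In the same way, $\alpha(X)$ anticommutes with $X$. Using $Y=iXZ$, we get
\[
 \alpha(X)=Yr+Zs \qand \alpha(Y)=Zr-Ys
\]
for commuting self-adjoint $r,s\in\fC$ with $r^2+s^2=1$. The identities
$\beta\alpha(Z)=\alpha\beta(Z)$ and $\alpha\beta(W)=\beta\alpha(W)$ now read
\begin{align}
 \sqrt2\,Zq&=\alpha(Y-Xq), \label{E:one}\\
 \sqrt2\,(Zr-Ys)&=\beta(Zr-Ys+X). \label{E:two}
\end{align}
Take the product $\circ$ of \eqref{E:one} with $\alpha(Y)$. This gives
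\[
 q\circ r-\tfrac12ZY[q,s]=1/\sqrt2 .
\]
So $q$ commutes with $s$, and $q\circ r=1/\sqrt2$.

Let $k=\frac i2Y[r,q]$. This is self-adjoint and commutes with $s$. Taking
the product $\circ$ of \eqref{E:two} with $\beta(Z)$ and with $\beta(Y)$,
we obtain
\[
 \beta(r)=-s-k \qand \beta(s)=s-k .
\]
Hence $1=\beta(r^2+s^2)=2s^2+2k^2$, and so $r^2-s^2=1-2s^2=2k^2$. It
follows that
\[
 0\le\beta(2k^2)=\beta(r)^2-\beta(s)^2=4sk .
\]
However $Z(sk)Z=-sk$. Thus $sk=0$, and $k=0$ because $\beta$ is injective.

Now $r$ commutes with $q$, whence $r=q/\sqrt2$. Also $\beta(r+s)=0$, whence
$s=-r$. Therefore $\alpha(X)=Vq$ and $\alpha(Y)=Wq$, and \eqref{E:one}
becomes
\[
 (W-V)q=Wq-Vq\,\alpha(q) .
\]
So $\alpha(q)=1$. Since $\alpha$ is injective, $q=1$.
\end{proof}

Notice that the next result involves only the first powers of the two maps,
and that its first part does not require an invariant state.

\begin{thm}\label{T:qubit}
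There is no C*-algebra containing $M_2$ unitally, with a faithful
conditional expectation $E$ onto $M_2$, which has commuting automorphisms
$\alpha,\beta$ such that $E\alpha|_{M_2}=S_0$ and $E\beta|_{M_2}=T_0$. In
particular, $S_0$ and $T_0$ have no joint dilation.

Moreover, there is an $\ep>0$ so that
\[
 \|E_{M_2}\alpha|_{M_2}-S_0\|+\|E_{M_2}\beta|_{M_2}-T_0\|\ge\ep
\]
for all commuting trace preserving automorphisms $\alpha,\beta$ of any
tracial algebra containing $M_2$.
\end{thm}

\begin{proof}
If $E\alpha(Z)=X$, then $E\big((\alpha(Z)-X)^2\big)=2-2X^2=0$. So
$\alpha(Z)=X$, and likewise $\beta(W)=Y$. Lemma~\ref{L:rigid} yields
$E\beta(X)=Z$, whereas $T_0(X)=0$. If there were no such $\ep$, then
Lemma~\ref{L:limit} would contradict the first statement.
\end{proof}

\begin{thm}\label{T:abelian}
Let $\M$ be a tracial algebra with separable predual. Then the following
are equivalent:
\begin{enumerate}
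\item Any two commuting factorizable maps on $\M$ have a joint dilation.
\item $\M$ is abelian.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{L:abelian} shows that (2) implies (1). If $\M$ is not abelian,
it has two nonzero orthogonal equivalent projections. Thus it contains
$\M_0=M_2\oplus\bC(1-e)$, where $e$ is the unit of $M_2$. The maps
$S_0\oplus\id$ and $T_0\oplus\id$ on $\M_0$ are mixed unitary and commute.
A joint dilation on $\N$ would fix $e$ by \eqref{E:rigid}, and its
restriction to $e\N e$ would contradict Theorem~\ref{T:qubit}. Compose both
maps with $E_{\M_0}$ and apply Lemma~\ref{L:enlarge}, with $d=1$ and with
$d=2$.
\end{proof}

Dilations of semigroups are defined in the same way, with $\bR^d$ in place
of $\bZ^d$. K\"ummerer and Maassen \cite{KM} showed that every continuous
one parameter semigroup of mixed unitary maps on a matrix algebra has a
dilation.

\begin{cor}
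There are two commuting norm continuous semigroups of mixed unitary maps on
a matrix algebra which have no joint dilation.
\end{cor}

\begin{proof}
Let $\M\subset M_{2n^2}$ be the algebra of functions from $\bZ_n^2$ to
$M_2$. Let $(Sx)(i,j)$ be $S_0(x(i+1,j))$ if $i=0$ and $x(i+1,j)$
otherwise. Define $T$ similarly, using $T_0$ and the second coordinate.
Then $SE_\M$ and $TE_\M$ are commuting mixed unitary maps. Hence
\[
 P_t=e^{tn(SE_\M-\id)} \qand Q_t=e^{tn(TE_\M-\id)}
\]
are commuting semigroups of mixed unitary maps.

Identify $M_2$ with the constant functions. If $x\in M_2$, then
$(S^kx)(i,j)=S_0x$ outside a set of proportion at most $|k-n|/n$. Now
$P_1x$ is the average of $S^kx$ over a Poisson variable $k$ with mean and
variance $n$. Therefore $\|E_{M_2}P_1|_{M_2}-S_0\|\le2/\sqrt n$, and the
same holds for $Q_1$ and $T_0$. By Theorem~\ref{T:qubit}, there is no joint
dilation once $4/\sqrt n<\ep$.
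\end{proof}

The maps $S_0$ and $T_0$ do not commute with each other's adjoints. The
next example shows that this is not the source of the trouble.

\begin{eg}\label{E:selfadjoint}
We construct \textit{two commuting self-adjoint mixed unitary maps with no
joint dilation.} Let $\M=\A\oplus\B\oplus\K\oplus\L$, where each summand has
trace $1/4$. Here $\K=\bC^4$ is generated by commuting symmetries
$k_1,k_2$, and $\L=M_2$ is generated by anticommuting symmetries $l_1,l_2$.
The algebra $\A$ is $\bC^2\oplus\bC^2$, and its $i$th summand has unit
$p_i$ and is generated by a symmetry $a_i$ of that summand. The algebra
$\B$ is a copy of $\A$, with elements $q_i$ and $b_i$. The abelian summands
have uniform traces.

Consider the mutually adjoint maps between $\A$ and $\K$ given by
\[
 p_i\mapsto\tfrac12,\quad a_i\mapsto\tfrac12k_i \qquad\text{and}\qquad
 1\mapsto1,\quad k_i\mapsto a_i,\quad k_1k_2\mapsto0 .
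\]
They are Markov maps, being restrictions of conditional expectations when
$\A$ is embedded in $\K\otimes M_2$ by $a_i\mapsto k_i\otimes e_{ii}$. The
same formulas apply with $\B$ in place of $\A$, or $\L$ in place of $\K$.
Using these maps, let $S$ exchange $\A$ with $\K$ and $\B$ with $\L$; and
let $T$ exchange $\A$ with $\L$ and $\B$ with $\K$. Then $S$ and $T$ are
self-adjoint. Both $ST$ and $TS$ act on $\A\oplus\K$ by
\[
 p_i\mapsto\tfrac12 1_\B,\quad a_i\mapsto\tfrac12b_i,\quad
 1_\K\mapsto1_\L,\quad k_i\mapsto\tfrac12l_i,\quad k_1k_2\mapsto0,
\]
and symmetrically on $\B\oplus\L$. So $S$ and $T$ commute.

Embed each summand in $M_4$. Each of the maps between summands, preceded by
the conditional expectation, is mixed unitary on $M_4$. This follows from
Birkhoff's theorem in the case of $\K$, and from the description inside
$\L\otimes M_2$ in the case of $\L$. Hence $SE_\M$ and $TE_\M$ are
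self-adjoint mixed unitary maps on $M_4(M_4)$.

Suppose that there is a joint dilation. By \eqref{E:rigid}, the algebras
$\alpha(\K)$, $\beta(\L)$ and $\alpha\beta(\B)$ all have unit $1_\A$. Denote
the images of the generators by $k_i'$, $l_i'$, $q_i'$ and $b_i'$. Since
$\tau(a_ik_i')=\tau(a_iSk_i)=\tau(p_i)$, we have $\|p_ik_i'-a_i\|_2=0$. The
same computation on the other three sides of the square shows that
\[
 p_ik_i'=a_i=p_il_i' \qand q_i'k_i'=b_i'=q_i'l_i' .
\]
These elements are self-adjoint, and $p_1+p_2=q_1'+q_2'=1_\A$. So $p_1$ and
$q_2'$ commute with all four of $k_1',k_2',l_1',l_2'$. Then $w=p_1q_2'$
also commutes with them, and $wk_i'=wl_i'$ for $i=1,2$. Consequently
\[
 wl_1'l_2'=wk_1'k_2'=wk_2'k_1'=wl_2'l_1'=-wl_1'l_2' .
\]
So $w=0$. This is impossible, as
$\tau(w)=\tau(p_1\,STq_2)=\frac12\tau(p_1)$.
\end{eg}

\section{Marginal problems and undecidability}

The obstructions of the previous section arise within a few squares of the
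lattice. Now we use long strips running in the direction $(1,-1)$, along
which a joint dilation has no prescribed correlations.

\begin{defn}
A \textit{marginal problem} consists of finite dimensional tracial algebras
$\A_1,\dots,\A_n$ and $\B_1,\dots,\B_m$, nonempty subsets $I_1,\dots,I_m$
of $\{1,\dots,n\}$, and embeddings $j_{c,i}:\A_i\to\B_c$ for $i\in I_c$. A
\textit{solution} is a tracial algebra $\N_0$ with embeddings
$\pi_i:\A_i\to\N_0$ and $\rho_c:\B_c\to\N_0$ such that
$\rho_c\,j_{c,i}=\pi_i$ for all $i\in I_c$.
\end{defn}

To a marginal problem we associate a pair of partial automorphisms. Let
$M_{I_c}\subset M_n$ be the span of the matrix units $e_{ij}$ with
$i,j\in I_c$, and set
\[
 \D=\bigoplus_{i=1}^n\A_i,\qquad
 \K_c=M_{I_c}\oplus\bigoplus_{i\notin I_c}\bC e_{ii},\qquad
 \F_c=(M_{I_c}\otimes\B_c)\oplus\bigoplus_{i\notin I_c}\A_i .
\]
Each summand $\A_i$ has weight $1/n$, and $M_{I_c}\otimes\B_c$ has the trace
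$\frac1n\Tr\otimes\tau$. The algebra $\K_c$ is a subalgebra of both $M_n$
and $\F_c$. We regard $\D$ as a subalgebra of $\F_c$ by sending $a\in\A_i$
to $e_{ii}\otimes j_{c,i}(a)$ when $i\in I_c$.

For $u\in\bZ^2$, let $[u]=(u_1+u_2,u_1)\in\Lambda=\bZ_4\times\bZ_m$. If
$[u]=(l,c)$, we say that $u$ has \textit{level} $l$. To each vertex $u$ we
attach an algebra $\M_{[u]}$. To each edge from $u$ to $v=u+(1,0)$ or
$v=u+(0,1)$, we attach a common subalgebra of $\M_{[u]}$ and $\M_{[v]}$.
They are given by the table
\[
\begin{array}{l|cccc}
 \text{level of }u&0&1&2&3\\ \hline
 \text{vertex algebra}&\D&\F_c&M_n&M_n\\
 \text{edge algebra}&\D&\K_c&M_n&\bC
\end{array}
\]
Let $\Phi_{u,v}:\M_{[v]}\to\M_{[u]}$ be the conditional expectation onto
the edge algebra. Finally, let $\M=\bigoplus_{\lambda\in\Lambda}\M_\lambda$
with equal weights, and define
\[
 (Sx)_{[u]}=\Phi_{u,u+(1,0)}\,x_{[u+(1,0)]} \qand
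 (Tx)_{[u]}=\Phi_{u,u+(0,1)}\,x_{[u+(0,1)]} .
\]
These are partial automorphisms of $\M$.

\begin{thm}\label{T:marginal}
The maps $S$ and $T$ commute. They have a joint dilation if and only if the
marginal problem has a solution. If they have an embeddable joint dilation,
then there is an embeddable solution.
\end{thm}

This is a consequence of the next three lemmas, together with the fact that
a corner of an embeddable algebra is embeddable.

\begin{lem}\label{L:paths}
The composition $\Phi_{u,v}:\M_{[v]}\to\M_{[u]}$ of the edge maps along an
increasing path from $u$ to $v$ does not depend on the path. In particular,
$ST=TS$.
\end{lem}

\begin{proof}
The sequence of levels is the same for all such paths. If it passes from
level $3$ to level $0$, then the composition is $x\mapsto\tau(x)1$.
Otherwise, a path of length at least two goes from level $1$ to level $3$,
or from level $0$ to level $2$ or $3$. In the first case, the composition is
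the expectation of $M_n$ onto $\K_c$, where $[u]=(1,c)$. In the second, it
is the expectation of $M_n$ onto the diagonal $\bC^n\subset\D$, whichever
algebra $\F_c$ is met on the way.
\end{proof}

\begin{lem}
If $S$ and $T$ have a joint dilation $(\N,\theta)$, then the marginal
problem has a solution in a corner of $\N$.
\end{lem}

\begin{proof}
Let $z_\lambda$ be the unit of $\M_\lambda$. By \eqref{E:rigid}, we have
$\theta_u(z_{[u]})=z_0$ for all $u\in\bZ^2$. Thus
$\iota_u=\theta_u|_{\M_{[u]}}$ embeds $\M_{[u]}$ in $\P=z_0\N z_0$ with its
normalized trace. Again by \eqref{E:rigid}, the embeddings at the two ends
of an edge agree on the edge algebra.

The vertices with $u_1+u_2\in\{2,3\}$ form a connected zigzag, all of whose
edge algebras are $M_n$. So the maps $\iota_u$ at these vertices coincide.
Use this embedding of $M_n$ to write $\P=M_n\otimes\N_0$. Likewise the maps
$\iota_u$ with $u_1+u_2\in\{0,1\}$ have a common restriction $\delta$ to
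$\D$.

Given $c$, let $u=(c,1-c)$. Then $\iota_u:\F_c\to\P$ extends $\delta$, and
it is $x\mapsto x\otimes1$ on $\K_c$. In particular, $\delta$ takes the unit
of $\A_i$ to $e_{ii}\otimes1$. Hence $\delta(a)=e_{ii}\otimes\pi_i(a)$ for
$a\in\A_i$, where $\pi_i$ is an embedding of $\A_i$ in $\N_0$. Since
$\iota_u$ is the identity on $M_{I_c}$, its restriction to
$M_{I_c}\otimes\B_c$ is $\id\otimes\rho_c$ for an embedding $\rho_c$ of
$\B_c$ in $\N_0$. For $i\in I_c$ and $a\in\A_i$,
\[
 e_{ii}\otimes\pi_i(a)=\iota_u\big(e_{ii}\otimes j_{c,i}(a)\big)
 =e_{ii}\otimes\rho_c\,j_{c,i}(a) .
\]
So these embeddings form a solution.
\end{proof}

\begin{lem}
If the marginal problem has a solution, then $S$ and $T$ have a joint
dilation.
\end{lem}

\begin{proof}
Let $\P=M_n\otimes\N_0$. Embed $\D$ in $\P$ by
$(a_i)\mapsto\sum_ie_{ii}\otimes\pi_i(a_i)$. This extends to an embedding of
$\F_c$ which is $\id\otimes\rho_c$ on the first summand. Together with
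$M_n\otimes1$, these embeddings agree on all of the edge algebras. Each
matrix unit $e_{ij}\otimes1$ either lies in $\K_c$ or is orthogonal to
$\F_c$; and it lies in $\D$ or is orthogonal to $\D$ according as $i=j$ or
$i\ne j$. So the expectations of $\P$ onto $\F_c$ and $\D$ restrict to the
expectations of $M_n$ onto $\K_c$ and $\bC^n$.

Let $\Q$ be the tracial tensor product of copies of $\P$ indexed by $\bZ$,
and let $\sigma$ be the automorphism moving each copy to the next. Let
$\iota_u$ embed $\M_{[u]}$ in the copy with index
$\lfloor(u_1+u_2)/4\rfloor$. We claim that
\begin{equation}\label{E:corr}
 \tau\big(\iota_u(y)\iota_v(x)\big)=\tau\big(y\,\Phi_{u,v}(x)\big)
 \quad\text{whenever}\quad v-u\in\bZ_+^2 .
\end{equation}
If $u$ and $v$ use different copies of $\P$, then both sides equal
$\tau(y)\tau(x)$. If they use the same copy, then the claim follows from
the previous paragraph and the description of $\Phi_{u,v}$ in
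Lemma~\ref{L:paths}.

Let $\N$ be the algebra of all functions $f:\bZ^2\to\Q$ such that
\[
 f(u+w)=\sigma^{(w_1+w_2)/4}f(u) \quad\text{whenever}\quad [w]=0 .
\]
Since $\tau(f(u))$ depends only on $[u]$, its average over $\Lambda$ is a
faithful normal trace on $\N$. It is preserved by the action
$(\theta_vf)(u)=f(u+v)$. Embed $\M$ in $\N$ by sending $x$ to the function
$u\mapsto\iota_u(x_{[u]})$. Averaging \eqref{E:corr} over $\Lambda$ gives
$\tau(y\,\theta_v(x))=\tau(y\,S^{v_1}T^{v_2}x)$ for $x,y\in\M$ and
$v\in\bZ_+^2$.
\end{proof}

Recall that the \textit{solution group} $\Gamma$ of a system of equations
$\sum_{i\in I_c}x_i=b_c$ over $\bZ_2$ is generated by elements
$g_1,\dots,g_n,J$ whose squares are $1$. The other relations are that $J$ is
central, that $g_i$ and $g_j$ commute when $i,j$ lie in a common $I_c$, and
that $\prod_{i\in I_c}g_i=J^{b_c}$. Slofstra \cite{Slo} proved that no
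algorithm decides, given the system, whether $J\ne1$ in $\Gamma$. (By
\cite{CLS}, this condition says that the associated game has a perfect
commuting operator strategy.)

\begin{thm}\label{T:undecidable}
There is no algorithm which, given $d$ and two commuting mixed unitary maps
on $M_d$ with rational coefficients, decides whether they have a joint
dilation.
\end{thm}

\begin{proof}
Take a linear system. We may assume that the sets $I_c$ are nonempty and
cover $\{1,\dots,n\}$. Consider all ways of choosing, for each $c$, a
nonempty set $\Omega_c\subset\bZ_2^{I_c}$ of solutions of the $c$th
equation, so that the law $\mu_i$ of $x_i$ under the uniform measure on
$\Omega_c$ is the same for all $c$ with $i\in I_c$. Each of these finitely
many choices gives a marginal problem with $\A_i=L^\infty(\mu_i)$ and
$\B_c=\ell^\infty(\Omega_c)$.

We claim that $J\ne1$ if and only if one of these problems has a solution.
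Given a solution, the symmetries $\pi_i((-1)^{x_i})$ determine a
representation of $\Gamma$ in which $J=-1$. Conversely, suppose that
$J\ne1$. Let $\N_0$ be the cutdown of the group von Neumann algebra by the
central projection $(1-J)/2$. The elements $J$ and $g_i$ for $i\in I_c$
generate a finite abelian group. The minimal projections of its image in
$\N_0$ correspond to the characters with $\chi(J)=-1$, and they all have the
same trace. So the joint law of these $g_i$ is uniform on a set $\Omega_c$
of solutions, and $\N_0$ solves the resulting problem.

For each of these problems, the algebra $\M$ of Theorem~\ref{T:marginal} has
a rational trace. So we can write down an embedding in some $M_d$ which
takes matrix units to sums of matrix units. Then $SE_\M$ and $TE_\M$ are
commuting partial automorphisms of $M_d$ with computable rational
coefficients. They are mixed unitary by Example~\ref{E:partial}. By
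Lemma~\ref{L:enlarge} and Theorem~\ref{T:marginal}, they have a joint
dilation exactly when the marginal problem has a solution. An algorithm for
the dilation problem would therefore decide whether $J\ne1$.
\end{proof}

For the last result, we use Kirchberg's reformulation \cite{Kir} of the
Connes embedding problem; see also \cite{DJ}. It says that the problem has a
positive answer if and only if every matrix $[\tau(u_j^*u_k)]$, for finitely
many unitaries in a II$_1$ factor, is a limit of such matrices for
unitaries in matrix algebras. By \cite{MIP}, the answer is negative.

\begin{thm}
There are two commuting Markov maps on a finite dimensional tracial
algebra, each with an embeddable dilation, which have a joint dilation but
no embeddable joint dilation.
\end{thm}

\begin{proof}
By Example~\ref{E:partial} and Theorem~\ref{T:marginal}, it suffices to
find a marginal problem which has a solution, but no embeddable one.

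First we show that if $g,h$ are symmetries in a tracial algebra and
$\ep=\pi/L$ for an integer $L\ge2$, then there is a symmetry $k$ with
$\|k-h\|\le\ep$ such that both $\{g,k\}$ and $\{k,h\}$ generate finite
dimensional algebras. By Halmos \cite{Hal}, the von Neumann algebra
generated by $g$ and $h$ is the direct sum of an abelian algebra and an
algebra $L^\infty(\nu)\otimes M_2$ in which $g=Z$ and
$h=(\cos t)Z+(\sin t)X$ with $0<t<\pi$. Put $k=h$ on the abelian summand.
On the other, regard the trace zero symmetries of $M_2$ as points of the
unit sphere. On the circle of spherical radius $\ep$ about $h(t)$, the
distance to $Z$ takes every value between $|t-\ep|$ and $\pi-|\pi-t-\ep|$.
One of these values is a multiple of $\ep$. Choose such a point $k(t)$
measurably. Then $gk+kg$ and $kh+hk$ have finite spectrum, which gives the
finite dimensionality.

Now fix unitaries $u_1,\dots,u_r$ in a II$_1$ factor $\Q$ whose matrix
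$[\tau(u_j^*u_k)]$ cannot be approximated in matrix algebras. Then it is at
a positive distance from all such matrices arising in embeddable algebras.
In $M_2(\Q)$, consider the symmetries
\[
 z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
 g_j=\begin{bmatrix}0&u_j^*\\u_j&0\end{bmatrix} \qand h_j=izg_j .
\]
For each pair $g,h$ from this list, choose a symmetry $k$ as above. Form a
marginal problem with one algebra $\A_i$ generated by each of these
symmetries, including the $k$'s. The algebras $\B_c$ are those generated by
the pairs $\{g,k\}$ and $\{k,h\}$, and by the triples $\{z,g_j,h_j\}$, each
of which generates a copy of $M_2$. Evidently $M_2(\Q)$ is a solution.

Suppose that there is an embeddable solution $\N_0$, and denote the images
of the symmetries by primes. Since $\tau(g'k')=\tau(gk)$ and
$\|k'-h'\|\le\ep$, we have $|\tau(g'h')-\tau(gh)|\le2\ep$ for each pair.
Let $e=(1+z')/2$, which has trace $1/2$. The elements $v_j=g_1'g_j'e$ are
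unitaries in the embeddable algebra $e\N_0e$. Their moments for the
normalized trace are
\[
 2\tau(v_j^*v_k)=\tau\big((1+z')g_j'g_k'\big)
 =\tau(g_j'g_k')-i\tau(h_j'g_k') .
\]
Without the primes, the right side equals $\tau(u_j^*u_k)$. So the two
moment matrices differ by at most $4\ep$ in each entry. For sufficiently
small $\ep$, this is a contradiction.
\end{proof}

We remark that the semigroups constructed in Section~3 are not
self-adjoint. We do not know whether two commuting continuous semigroups of
self-adjoint Markov maps always have a joint dilation.

\end{document}
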